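\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\PP}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1).}}

\begin{document}

\title{Efficient estimation of fast mean-reverting jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe, at $n$ equidistant times in $[0,1]$, the sum of a continuous It\^o semimartingale and a spike process with intensity $\lambda_n$ and speed of mean reversion $\beta_n$. Deschatre, F\'eron and Hoffmann estimated $\beta_n$ in this model when every jump can be detected and $\beta_n\sqrt{\lambda_n/n}\to\infty$. We remove both conditions and show that the optimal relative error is of order $(\lambda_n\beta_n)^{-1/2}$ for $1\lesssim\lambda_n\lesssim\beta_n\lesssim n$. For $\lambda_n=o(n)$, one data-driven estimator attains this rate and satisfies a feasible central limit theorem. If also $\lambda_n\to\infty$, it attains the exact information bound, which we compute. The results extend to $\beta_n\gg n$, where we locate the boundary beyond which consistent estimation is impossible.
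\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Electricity spot prices show spikes: the price jumps, then returns to its former level within hours. The speed $\beta$ of this return determines how much the spikes contribute to forward and option prices. It has to be estimated from prices that also contain a continuous component with unknown dynamics.

Meyer-Brandis and Tankov \cite{MT} calibrate $\beta$ in a parametric multi-factor model. Kl\"uppelberg {\it et al.} \cite{KMS} use a Davis--McCormick type estimator, see also \cite{BDY}. For a directly observed L\'evy-driven equation with fixed parameters and a growing time horizon, Mai \cite{Mai} and Gloter {\it et al.} \cite{GLM} obtain efficient drift estimators by filtering out the jumps. Those results do not cover a mean-reverting component hidden behind a second process.

The closest work is that of Deschatre, F\'eron and Hoffmann \cite{DFH}, whose model and asymptotic setting we adopt. They leave the continuous component unspecified, and let the jump intensity $\lambda_n$ and the speed $\beta_n$ depend on the sampling step $\Delta_n=1/n$, in the range
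\begin{equation}\label{range}
\liminf_n\lambda_n>0,\qquad\lambda_n\lesssim\beta_n,\qquad\beta_n\Delta_n\lesssim1,\qquad\lambda_n\Delta_n\to0.
\end{equation}
They detect every jump and measure the slope over the next increment. Their main theorem bounds the relative error in probability by
\begin{equation}\label{old}
\lambda_n\Delta_n+\frac1{\beta_n\sqrt{\lambda_n\Delta_n}}+\min\Big\{\frac1{\sqrt{\beta_n}},\frac{\lambda_n}{\beta_n}\Big\}.
\end{equation}
It requires $\beta_n\sqrt{\lambda_n\Delta_n}\to\infty$, together with a detection assumption that includes $\lambda_n^2\Delta_n\to0$ and restricts both the small and the large jumps. We know of no improvement of \eqref{old}, and of no lower bound for $\beta_n$ in this model. Our aim is to find the best possible accuracy on the whole of \eqref{range}.

\subsection{Main results}

\subsubsection*{The model and the statistical setting}
On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$, let $X=X^c+Z$ with
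\[
X^c_t=X_0^c+\int_0^t\mu_sds+\int_0^t\sigma_sdW_s,\qquad Z_t=\int_0^t\int_\R xe^{-\beta_n(t-s)}\underline p_n(ds,dx).
\]
Here $W$ is a Brownian motion, $\mu$ and $\sigma$ are adapted and c\`adl\`ag, and $\underline p_n$ is a Poisson measure independent of $W$, with intensity $\lambda_ndt\otimes\nu(dx)$ for a probability measure $\nu$. We observe $X_{i\Delta_n}$ for $0\le i\le n$. None of $\lambda_n,\beta_n,\nu,\mu,\sigma$ is known. We write $g(x)\star\nu=\int g\,d\nu$ and
\[
b_n=\beta_n\Delta_n,\qquad a_n=e^{-b_n}.
\]

\subsubsection*{Statistical results}
Theorem \ref{main} gives an estimator $\widehat\beta_n$ whose relative error is $\OP((\lambda_n\beta_n)^{-1/2})$ on the range \eqref{range}, as soon as $\beta_n\to\infty$. The jump law only needs a second moment. If $\lambda_n\to\infty$, then $\sqrt{I_n}(\widehat\beta_n-\beta_n)/\beta_n$ is asymptotically standard normal, where
\begin{equation}\label{info}
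I_n=\lambda_n\beta_n\,(x^2\star\nu)\,\frac{a_n^2(3+a_n)}{4(1+a_n)^2}\int_0^1\frac{dt}{\sigma_t^2}.
\end{equation}
In the part $\lambda_n\gg\sqrt n$ of the range, which \cite{DFH} does not reach, we assume that $X^c$ is independent of the jumps. Theorem \ref{lan} shows that neither the rate nor the constant can be improved. Proposition \ref{corner} obtains the optimal rate also when $\lambda_n\asymp\beta_n\asymp n$.

The middle term of \eqref{old} alone exceeds our rate by the factor $(\beta_n\Delta_n)^{-1/2}$. For $\lambda_n=\beta_n=n^{2/5}$, the error drops from $n^{-1/10}$ to $n^{-2/5}$. For $\lambda_n=\beta_n=n^{1/3}$, it is $n^{-1/3}$, while \eqref{old} does not tend to zero.

The condition $\beta_n\Delta_n\lesssim1$ can also be relaxed. On the larger range of Assumption \ref{A2} below, Theorems \ref{main} and \ref{imposs} show that $\beta_n$ can be consistently estimated if and only if
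\begin{equation}\label{C}
\mathcal C_n=\frac{\lambda_n\beta_n\,e^{-2\beta_n\Delta_n}}{(1+\beta_n\Delta_n)^2}\longrightarrow\infty.
\end{equation}

\subsection{Organisation of the paper}
Section \ref{results} states the assumptions, constructs the estimators and presents the upper and lower bounds. Section \ref{proofs} contains all the proofs.

\section{Statistical results}\label{results}

\subsection{Model assumptions}
The objects $W,\mu,\sigma,\nu$ do not depend on $n$. We take the independence of $W$ and the jumps to mean that $W$ remains a Brownian motion when the measures $\underline p_n$ are added to $\mathcal F_0$, and we make this enlargement once and for all. This holds, for instance, if the $\underline p_n$ are obtained by thinning one $(\mathcal F_t)$-Poisson measure. It allows $\mu$ and $\sigma$ to react to the jumps.

\begin{assumption}\label{A1}
The process $\sigma$ is continuous, $\mu$ is bounded, and $0<\underline\sigma\le\sigma_t\le\bar\sigma$ for two constants $\underline\sigma,\bar\sigma$. Moreover $\nu(\{0\})=0$ and $x^2\star\nu<\infty$.
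\end{assumption}

\begin{assumption}\label{A2}
$\lambda_n\lesssim\beta_n$, $\ \liminf_n\lambda_n/(1+b_n)>0\ $ and $\ \lambda_n\Delta_n(1+b_n)\to0$.
\end{assumption}

\begin{assumption}\label{A3}
Either {\rm (I)} $\lambda_n^2\Delta_n\lesssim1$, or {\rm (II)} $(W,\mu,\sigma)$ is independent of $\underline p_n$.
\end{assumption}

When $b_n$ is bounded, Assumption \ref{A2} is \eqref{range}, and \eqref{C} just says that $\beta_n\to\infty$. The detection assumption of \cite{DFH} implies (I). Our hypotheses thus hold whenever the main theorem of \cite{DFH} applies.

Nothing can be learnt about $\beta_n$ without a jump. All asymptotic statements are therefore conditional on the event $\mathcal E_n$ that $[0,1]$ contains one. Its probability $1-e^{-\lambda_n}$ is bounded below, and the conditioning is immaterial if $\lambda_n\to\infty$. An estimator is given an arbitrary value when one of the operations defining it makes no sense. This will happen with probability tending to zero.

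\subsection{A preliminary estimator}
From now on $X_i=X_{i\Delta_n}$, $Z_i=Z_{i\Delta_n}$ and $Y_i=X_i-X_{i-1}$. Put
\[
K=\Big\lceil\log\frac n{\sum_iY_i^2}\Big\rceil,\qquad f(y)=\mathrm{sgn}(y)\Big(|y|-\frac1K\Big)_+,\qquad\Gamma(k)=\sum_{i,j=1}^n\Big(1-\frac{|i-j|}k\Big)_+Y_iY_j.
\]
The statistic $\Gamma(k)$ is a realised variance at scale $k\Delta_n$. The spikes disappear from it when this scale exceeds their lifetime. Let $\hat k$ be the smallest $k\in\{1,2,4,\dots\}$ such that $\Gamma(1)-\Gamma(2k)\ge\frac14\sum_if(Y_i)^2$, and let
\begin{equation}\label{pilotdef}
\check a_n=\Bigg(\sqrt{2\,\frac{\Gamma(2\hat k)-\Gamma(4\hat k)}{\Gamma(\hat k)-\Gamma(2\hat k)}}-1\Bigg)_+^{1/\hat k}.
\end{equation}

\begin{proposition}\label{pilot}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and that $\beta_n\to\infty$. Then $\check a_n-a_n=\OP\big(\sqrt{(1-a_n)/n}\big)$.
\end{proposition}

\subsection{Estimation of $\beta_n$}
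Let $R_i(c)=X_i-cX_{i-1}$. At $c=a_n$, this residual consists of the new jumps of the $i$th interval and a contribution of $X^c$. If $c\ne a_n$, each spike also leaves a trace in the residuals that follow it. We look for this trace by comparing the residuals after a time $j$ with those before it.

The tuning parameters are
\[
q=\big\lfloor\sqrt{n(1-\check a_n)}\big\rfloor,\quad\tilde a=1-\frac{q^2}n,\quad A=\min\{K,\lfloor\sqrt q\rfloor\},\quad L=\Big\lceil\frac A{1-\tilde a}\Big\rceil,\quad u=K^3\sqrt{\Delta_n}.
\]
Let $\psi$ be the odd function with $\psi'(y)=\min\{1,(2-|y|/u)_+\}$. For $k,l\ge1$, put
\[
d_k(c)=\frac{3c^{k-1}-2(1-c)(k-1)c^{k-2}}{2(1+c)},\qquad g_{kl}=d_k(\tilde a)\,(1-\tilde a)\,\tilde a^{l-1},
\]
the second term of $d_1$ being zero, and define
\[
G_j(c)=\sum_{k,l=1}^Lg_{kl}\,\psi\big(R_{j+k}(c)-R_{j-l}(c)\big),\qquad\widehat\xi_j=\frac1L\sum_{m=L+1}^{2L}f\big(R_j(\tilde a)-R_{j-m}(\tilde a)\big).
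\]
Let $B_1,\dots,B_A$ be the first $A$ consecutive blocks of $\lfloor n/A\rfloor$ indices, and let $B_r^\circ$ be the set of $j$ such that $\{j-2L,\dots,j+L\}\subset B_r$. Our estimating function is
\[
\Psi(c)=\sum_{r=2}^A\widehat\omega_r\sum_{j\in B_r^\circ}\widehat\xi_j\,G_j(c),\qquad\frac1{\widehat\omega_r}=\frac A{1+\tilde a^2}\sum_{i:\ i-1,\,i\in B_{r-1}}\psi\big(R_i(\tilde a)-R_{i-1}(\tilde a)\big)^2.
\]
Let $\widehat a_n$ be the zero of $\Psi$ in $\{c:|c-\tilde a|\le K\sqrt{\Delta_n}\}$, and set
\[
\widehat\beta_n=-n\log\widehat a_n,\qquad\widehat I_n=-n\,(\widehat a_n\log\widehat a_n)^2\,\Psi'(\widehat a_n).
\]

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1}, \ref{A2}, \ref{A3} and condition \eqref{C} hold.
\begin{enumerate}
\item[i)] The ratio $\widehat I_n/(\lambda_n\beta_na_n^2)$ and its inverse are bounded in probability, and
\[
\sqrt{\widehat I_n}\ \frac{\widehat\beta_n-\beta_n}{\beta_n}\longrightarrow\mathcal N(0,1)\quad\text{in distribution.}
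\]
\item[ii)] If $\lambda_n/(1+b_n)\to\infty$, then $\widehat I_n/I_n\to1$ in probability, with $I_n$ given by \eqref{info}.
\end{enumerate}
\end{theorem}

Three comments on the construction: {\bf 1)} The weights $d_k$ follow a spike over its whole lifetime. This gains the factor $\sqrt{\beta_n\Delta_n}$ over a one-step slope. {\bf 2)} No jump has to be classified correctly. Since $\psi$ is bounded, neighbouring jumps add little variance to $G_j$. They create no bias at our accuracy, essentially because $\widehat\xi_j$ is centred and is built from other residuals than $G_j$. {\bf 3)} Several ingredients are classical. Bounded scores go back to Huber \cite{Huber}, and odd functions of pairwise differences are used by Honor\'e and Powell \cite{HP}. The weights $\widehat\omega_r$ come from a truncated realised variance in the spirit of Mancini \cite{Mancini}. Rounding a preliminary estimator is Le Cam's device, see \cite[Section 5.7]{vdV}.

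\subsection{Lower bounds}
In this subsection $X_0^c=0$, $\mu=0$ and $\sigma$ is deterministic. The bounds hold even if $\sigma$ and $\nu$ are known; the intensity is unknown. Let $P_{n,\theta}$ be the law of the observations, given that a jump occurs, under the parameters
\[
(\lambda_{n,\theta},\beta_{n,\theta})=(1+\theta I_n^{-1/2})\,(\lambda_n,\beta_n),\qquad\theta\in\R.
\]

\begin{theorem}\label{lan}
Suppose that Assumptions \ref{A1}, \ref{A2} and condition \eqref{C} hold, and fix $\theta$.
\begin{enumerate}
\item[i)] The sequences $P_{n,\theta}$ and $P_{n,0}$ are mutually contiguous. Hence no estimator has relative error $\oP(I_n^{-1/2})$ under both $P_{n,0}$ and $P_{n,1}$.
\item[ii)] If $\lambda_n/(1+b_n)\to\infty$, then, under $P_{n,0}$,
\[
\log\frac{dP_{n,\theta}}{dP_{n,0}}=\theta\sqrt{I_n}\,\frac{\widehat\beta_n-\beta_n}{\beta_n}-\frac{\theta^2}2+\oP(1).
\]
\end{enumerate}
\end{theorem}

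In case ii) the model is thus locally asymptotically normal, and the normalised error of $\widehat\beta_n$ is its central sequence. The local asymptotic minimax theorem \cite[Theorem 3.11.5]{vdVW} then gives, for all estimators $\beta_n^*$ and every loss $\ell\ge0$ that is a continuous nondecreasing function of the absolute value,
\[
\sup_{\Theta\ \mathrm{finite}}\ \liminf_n\ \max_{\theta\in\Theta}\ \E_{n,\theta}\,\ell\Big(\sqrt{I_n}\,\frac{\beta_n^*-\beta_{n,\theta}}{\beta_n}\Big)\ \ge\ \E\,\ell\big(\mathcal N(0,1)\big).
\]
Theorem \ref{main} applies to each sequence $(\lambda_{n,\theta},\beta_{n,\theta})$, so $\widehat\beta_n$ achieves equality for bounded $\ell$.

\begin{theorem}\label{imposs}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and that \eqref{C} fails. Then no estimator of the speed has relative error $\oP(1)$ under both $(\lambda_n,\beta_n)$ and $(2\lambda_n,2\beta_n)$.
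\end{theorem}

For example, if $\lambda_n=n^\gamma$ with $0<\gamma<1$ and $\beta_n=c\,n\log n$, consistent estimation is possible exactly when $c<(1+\gamma)/2$.

\subsection{The case $\lambda_n\asymp\beta_n\asymp n$}
A positive fraction of the intervals now contains a jump. Take $\hat k=1$ in \eqref{pilotdef}, and let $\bar a_n$ be the zero closest to $\check a_n$ of
\[
\Phi(c)=\sum_{i=3}^nY_{i-2}\tanh\big(\sqrt n\,(Y_i-cY_{i-1})\big).
\]

\begin{proposition}\label{corner}
Suppose that Assumptions \ref{A1} and \ref{A3}\,{\rm(II)} hold and that $\lambda_n\asymp\beta_n\asymp n$. Then $-n\log\bar a_n$ estimates $\beta_n$ with relative error $\OP(1/n)$. If $X_0^c=0$, $\mu=0$ and $\sigma$ is deterministic, no estimator has relative error $\oP(1/n)$ under both $(\lambda_n,\beta_n)$ and $(1+1/n)(\lambda_n,\beta_n)$.
\end{proposition}

\subsection{Concluding remarks}
We do not obtain the optimal constant when $\lambda_n\asymp n$. We do not know whether Theorem \ref{main} remains true for $\lambda_n\gg\sqrt n$ when the volatility depends on the jumps. Finally, the tuning parameters are chosen for the asymptotic theory, and we make no claim about their performance in finite samples.

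\section{Proofs}\label{proofs}

We may assume that $\mu=0$. Indeed, the Girsanov density that removes the drift does not depend on $n$, is a functional of $(W,\mu,\sigma)$, and has conditional mean one given $\mathcal F_0$. The change of measure therefore preserves our assumptions and all $\oP$ and $\OP$ statements. The one limit in distribution that we need is proved in Lemma \ref{oracle} in a form that survives it. The estimators are invariant under translation of $X$, so we take $X_0^c=0$. Expectations below are not conditional on $\mathcal E_n$, which is harmless since $\PP(\mathcal E_n)$ is bounded below. We write $\E_0=\E[\,\cdot\,|\mathcal F_0]$ and drop most indices $n$.

\subsection{Notation and preliminaries}
Let $\delta=1-a$ and $\eps_i=X^c_{i\Delta}-X^c_{(i-1)\Delta}$. Given $\mathcal F_0$, the $\eps_i$ are martingale differences with conditional variances at most $\bar\sigma^2\Delta$. We have $Z_i=aZ_{i-1}+\xi_i$, where the $\xi_i$ are i.i.d.\ and $\mathcal F_0$-measurable. Each is the sum of $xe^{-s}$ over the points $(s,x)$ of a Poisson process on $[0,b]\times\R$ with intensity $(\lambda/\beta)ds\,\nu(dx)$. We call $s$ the age and $x$ the mark of a point. Thus
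\[
Y=\eps+H\xi,\qquad H_{ij}=h_{i-j},\qquad h_0=1,\quad h_k=-\delta a^{k-1}\ (k\ge1),\quad h_k=0\ (k<0).
\]
We write $H(a)$ and $h(a)$ when $a$ varies. The operator norm satisfies $\|H\|\le\|h\|_1=2$. Put
\[
\zeta_i=\xi_i-\E\xi_i,\qquad\rho=\E\zeta_i^2=\frac{\lambda(1-a^2)}{2\beta}\,x^2\star\nu,\qquad\Lambda=n\rho,\qquad\pi=\lambda\Delta,\qquad s_n^2=\frac\rho\delta.
\]
Since $\delta\asymp b\wedge1$ and $\rho\asymp\pi/(1+b)$, Assumption \ref{A2} gives
\begin{equation}\label{orders}
\Delta\lesssim\rho\lesssim\pi\lesssim\delta\wedge\sqrt\rho,\qquad\rho\to0,\qquad s_n^2\asymp\lambda/\beta\lesssim1,\qquad\Lambda\asymp\lambda/(1+b).
\end{equation}
Also $\PP(\xi_i\ne0)\le\pi$, and $n\delta\to\infty$ if $\beta\to\infty$. Condition \eqref{C} implies $\beta\to\infty$.

\begin{lemma}\label{mom}
{\rm i)} We have $\E|\xi_1|+\E\xi_1^2\lesssim\rho$, $\ \E(|\xi_1|\wedge v)\lesssim\sqrt v\,\rho$ for $v>0$, and $\E(\sum_{j\le i}a^{i-j}|\xi_j|)^2\lesssim s_n^2$. Moreover $\sup_n\rho^{-1}\E[\xi_1^2\1_{|\xi_1|>M}]\to0$ as $M\to\infty$.

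{\rm ii)} Let $S=\sum_{j\le n}\zeta_j^2$. Then $S/\Lambda$ and $\1_{\mathcal E_n}\Lambda/S$ are $\OP(1)$. If $\Lambda\to\infty$, then $\Lambda^{-1}\sum_{j\le nt}\zeta_j^2\to t$ in probability for $t\in[0,1]$.
\end{lemma}

\begin{proof}
For each fixed $c>0$ we have $(\lambda/\beta)\int_0^be^{-cs}ds\asymp\rho$. This gives the moment bounds, using $|x|e^{-s}\wedge v\le\sqrt{v|x|}e^{-s/2}$ for the second. For the last claim of i), split $\xi_1$ according to whether the marks exceed $M'$ in absolute value. One part has second moment $\lesssim\rho\,(x^2\1_{|x|>M'})\star\nu$, and the other has fourth moment at most $C_{M'}\rho$.

If $\Lambda\to\infty$, ii) follows by truncation at level $M$, since the truncated sums have variance $\lesssim M^2\Lambda$. Passing to subsequences, it remains to bound $S$ below when $\Lambda$ is bounded. Then $\lambda\asymp1+b$ and $\lambda^2\Delta\to0$, so with probability tending to one no interval contains two jumps. The ages of all the points form a Poisson process on $[0,b]$ with intensity $\lambda/b\gtrsim1$. On $\mathcal E_n$, the smallest age is thus $\OP(1)$, and its mark has law $\nu$. Hence $\max_j|\xi_j|$ is bounded away from zero in probability, and $\sqrt S\ge\max_j|\xi_j|-O(\rho)$.
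\end{proof}

\subsection{Proof of Proposition \ref{pilot}}

\step1 Let $\gamma(k)=2(1-a^k)/(k(1-a^2))$. We claim that, uniformly over the powers of two $k\le8/\delta$,
\begin{equation}\label{Gamma}
\Gamma(k)=\sum_i\eps_i^2+\gamma(k)S+\OP\big(\Lambda/\sqrt{n\delta}\big).
\end{equation}
Write $\Gamma(k)=\langle Y,\mathsf TY\rangle$. The entries of $\mathsf T$ lie in $[0,1]$ and its row sums are at most $k$, so its squared Hilbert--Schmidt norm is at most $nk$. We have $Y=\eps+H\zeta+\mathsf m$ with $\mathsf m_i=a^{i-1}\E\xi_1$, so that $\|\mathsf m\|_1\lesssim\rho/\delta\lesssim1$ and $\|\mathsf T\mathsf m\|_2^2\lesssim k$.

In the expansion of the quadratic form, consider the off-diagonal terms in $\eps$, those in $\zeta$, and the cross terms between $\eps$, $H\zeta$ and $\mathsf m$. By orthogonality of martingale differences and $\|H\|\le2$, their second moment is $\lesssim\rho^2nk+\rho k\lesssim\Lambda^2k/n$. Their $L^1$ norms therefore sum over $k$ to $O(\Lambda/\sqrt{n\delta})$. Next, $|\langle\mathsf m,\mathsf T\mathsf m\rangle|\le\|\mathsf m\|_1^2\lesssim\Lambda/(n\delta)$.

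It remains to compute the coefficient of $\zeta_j^2$. With $z_i=a^i\1_{i\ge0}$,
\[
\sum_{i,i'\ge0}\Big(1-\frac{|i-i'|}k\Big)_+h_ih_{i'}=\frac1k\sum_i(z_i-z_{i-k})^2=\gamma(k).
\]
The part of $h$ that falls beyond time $n$ has $\ell^1$ norm $a^{n-j}$, so the coefficient differs from $\gamma(k)$ by at most $4a^{n-j}$. This bound does not depend on $k$, and $\E\sum_ja^{n-j}\zeta_j^2\le\Lambda/(n\delta)$. This proves \eqref{Gamma}.

\step2 By \eqref{Gamma} and Lemma \ref{mom},
\begin{equation}\label{Ktight}
K=\log(1/\rho)+\OP(1).
\end{equation}
So, with probability tending to one, $\max_i|\eps_i|\le1/K$, and then $|f(Y_i)-(H\xi)_i|\le|(H\xi)_i|\wedge(2/K)$. The squares of these errors sum to at most $4\|\xi\|_1/K=\oP(\Lambda)$. Step 1) with $\eps=0$ and $k=1$ now gives $\sum_if(Y_i)^2=\gamma(1)S+\oP(\Lambda)$. Hence, uniformly over the powers of two $k\le2/\delta$,
\[
\frac{\Gamma(1)-\Gamma(2k)}{\sum_if(Y_i)^2}=\frac1{2k}\sum_{m=0}^{2k-1}(1-a^m)+\oP(1).
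\]
The average on the right lies between $1-1/(2k\delta)$ and $k\delta$, and equals $\delta/2$ for $k=1$. Thus, with probability tending to one, $1/5\le\hat k\delta\le2$, and either $\hat k=1$ or $\delta\le3/5$. In the second case $a^{\hat k}$ is bounded below.

Finally, $\gamma(k)-\gamma(2k)=(1-a^k)^2/(k(1-a^2))$ is of order one for $k=\hat k$. By \eqref{Gamma}, the quantity under the square root in \eqref{pilotdef} is $(1+a^{\hat k})^2+\OP((n\delta)^{-1/2})$. Taking roots gives $\check a-a=\OP(\hat k^{-1}(n\delta)^{-1/2})=\OP(\sqrt{\delta/n})$. \qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Preparation for the proof}
Let $\kappa=1/(2(1+a))$ and $w=\partial_ah+\kappa h$. This is the component of $\partial_ah$ orthogonal to $h$. It vanishes for $k<0$, and
\[
w_0=\kappa,\qquad w_k=\kappa(1+3a)a^{k-1}-\delta(k-1)a^{k-2}\quad(k\ge1).
\]
Extend $d_k=d_k(a)$ to $\mathbb Z$ by $d_0=0$ and $d_{-l}=-\kappa a^{l-1}$. Summing geometric series gives
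\begin{equation}\label{alg}
\sum_kd_k=\sum_kw_k=0,\qquad w_k=d_k+\delta\sum_{m>k}d_m,\qquad\|w\|_2^2=\sum_{k\ge1}d_ka^{k-1}=\frac{3+a}{2\delta(1+a)^3}.
\end{equation}
For a sequence $y$ on $\mathbb Z$, put $\|y\|_*=\sup_k|y_k|e^{\delta|k|/2}$. Then $\|y\|_1\lesssim\|y\|_*/\delta$ and $\|y\|_2^2\lesssim\|y\|_*^2/\delta$. If $\sum_ky_k=0$, the sequence of its partial sums has $\|\cdot\|_*$ norm $\lesssim\|y\|_*/\delta$. We have $\|d\|_*+\|w\|_*\lesssim1$.

Let $V_i=\sum_{j=1}^iw_{i-j}\zeta_j$, and let $V(t)=V_i$ on $((i-1)\Delta,i\Delta]$. The oracle score and its bracket are
\[
\mathcal M_n=\int_0^1\frac{V(t)}{\sigma_t}\,dW_t,\qquad\mathcal Q_n=\int_0^1\frac{V(t)^2}{\sigma_t^2}\,dt.
\]

\begin{lemma}\label{oracle}
We have
\begin{equation}\label{Q}
\mathcal Q_n=\Delta\|w\|_2^2\sum_{j=1}^n\sigma_{j\Delta}^{-2}\zeta_j^2+\oP(s_n^2).
\end{equation}
In particular $\mathcal Q_n/s_n^2$ and its inverse are $\OP(1)$ on $\mathcal E_n$. Moreover, for every integrable variable $F$ and every bounded Lipschitz function $\varphi$,
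\begin{equation}\label{stable}
\E\big[F\1_{\mathcal E_n}\varphi(\mathcal M_n/\sqrt{\mathcal Q_n})\big]-\E[F\1_{\mathcal E_n}]\,\E\varphi(\mathcal N(0,1))\to0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and expand $\sum_{i\le nt}V_i^2$ in $\zeta$. The diagonal part differs from $\|w\|_2^2\sum_{j\le nt}\zeta_j^2$ by $O(\rho/\delta^2)$ in $L^1$. The off-diagonal part has variance at most $2n\rho^2\|w\|_1^2\|w\|_2^2\lesssim n\rho^2/\delta^3$. Both errors are $\oP(ns_n^2)$ because $n\delta\to\infty$. Approximating $\sigma^{-2}$ uniformly by step functions gives \eqref{Q}, and Lemma \ref{mom} gives the order of $\mathcal Q_n$.

Since $\sum_kw_k=0$, we have $\E(\int_0^tV)^2\lesssim\Delta^2\rho/\delta^3=o(s_n^2)$. The $\mathcal F_0$-measurable function $\mathsf e_n=\1_{\mathcal E_n}V/\|V\|_{L^2}$ thus satisfies $\int_0^t\mathsf e_n\to0$ in probability for each $t$. Fix a finite partition of $[0,1]$ into intervals $J_p$. Let $U_{n,p}=\int_{J_p}\mathsf e_ndW$ and $v_{n,p}=(\int_{J_p}\mathsf e_n^2)^{1/2}$. Let $U'_{n,p}=v_{n,p}\mathcal N_p$, with standard Gaussian variables $\mathcal N_p$ independent of each other and of $\mathcal F$.

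Given $\mathcal F_0$, the pair $(U_n,W)$ is Gaussian, $U_n$ has the law of $U_n'$, and the covariance of $U_n$ with each $W_t$ tends to zero. Therefore
\[
\E[F\phi(v_n,U_n)]-\E[F\phi(v_n,U_n')]\to0
\]
if $\phi$ is bounded and uniformly Lipschitz in its second argument, and $F$ is a bounded $\mathcal F_0$-measurable variable times a bounded Lipschitz function of finitely many $W_t$. This extends by density to $F\in L^1(\mathcal F_0\vee\sigma(W))$, and by conditioning to all integrable $F$.

For positive constants $\tau_p$, the ratio $\sum_p\tau_pU'_{n,p}/(\sum_p\tau_p^2v_{n,p}^2)^{1/2}$ is standard Gaussian given $\mathcal F$ when $|v_n|=1$. Splitting $F$ according to the value of $(\tau_p)$, we obtain \eqref{stable} with $1/\sigma$ replaced by any positive adapted step process $\tau$ taking finitely many values. We can choose $\tau\ge1/\bar\sigma$ with $\E\sup_t|\tau_t-1/\sigma_t|^2$ arbitrarily small, and It\^o's isometry concludes.
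\end{proof}

The main work is to compare $\Psi$ with the oracle score.

\begin{proposition}\label{lin}
Under the hypotheses of Theorem \ref{main}, replace $K$ and $q\le\sqrt n$ in the definition of $\Psi$ by deterministic integers such that $K-\log(1/\rho)$ and $q-\sqrt{n\delta}$ are bounded. Then
\[
\Psi(a)=\mathcal M_n+\oP(s_n),\qquad\sup_{|c-a|\le2K\sqrt\Delta}\big|\Delta\Psi'(c)+\mathcal Q_n\big|=\oP(s_n^2).
\]
\end{proposition}

\subsubsection*{Proof of Proposition \ref{lin}}
We use the following consequences of \eqref{orders} without further comment:
\begin{gather*}
K\to\infty,\qquad K\lesssim\log n,\qquad e^{-K}\lesssim\pi\lesssim\delta\wedge e^{-K/2},\qquad|\tilde a-a|\lesssim\sqrt{\delta\Delta}=o(\delta),\\
A\to\infty,\qquad L\delta\asymp A\le K,\qquad AL=o(n).
\end{gather*}
In particular $K^p\pi\to0$ for every $p$, and $\mathcal J=\bigcup_{r\ge2}B_r^\circ$ omits $o(n)$ indices.

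For $0<i-j\le2L$ we have $R_i(a)-R_j(a)=\xi_i-\xi_j+\eta_{i,j}$, where
\[
\eta_{i,j}=\eps_i-\eps_j+\delta(\eps_j+\dots+\eps_{i-1}).
\]
This is a stochastic integral with bracket $\lesssim K\Delta$. By the exponential martingale inequality,
\begin{equation}\label{eta}
\E_0\eta_{i,j}^2\lesssim K\Delta,\qquad\E_0[\eta_{i,j}^2\1_{|\eta_{i,j}|>u}]\lesssim\Delta e^{-K^4},\qquad\max_{i,j}|\eta_{i,j}|=\OP(\sqrt{K\Delta\log n}).
\end{equation}

\step1 The weights. Put $\tilde d_k=\sum_{l=1}^Lg_{kl}$ and $\tilde d_{-l}=-\sum_{k=1}^Lg_{kl}$ for $1\le k,l\le L$, and $\tilde d=0$ elsewhere. Then $\sum_k\tilde d_k=0$, the sequence $\tilde w_k=\tilde d_k+\delta\sum_{m>k}\tilde d_m$ is supported in $[-L,L]$, and
\begin{equation}\label{parts}
\sum_{k,l}g_{kl}\,\eta_{j+k,j-l}=\sum_k\tilde w_k\eps_{j+k}.
\end{equation}
For $c$ between $a$ and $\tilde a$, the functions $d_k(c)$ and $c^{k-1}$ are $O(e^{-3\delta k/4})$, and their derivatives are $O(\delta^{-1}e^{-3\delta k/4})$. As $\tilde a-a=o(\delta)$ and $L\delta\to\infty$, we get from \eqref{alg}
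\begin{equation}\label{wts}
\|\tilde d-d\|_*+\|\tilde w-w\|_*\to0,\qquad\sum_k|g_{kl}|+\sum_l|g_{kl}|\lesssim1,\qquad\sum_{k,l}|g_{kl}|\lesssim1/\delta.
\end{equation}

Next, $|\psi(R_i(\tilde a)-R_{i-1}(\tilde a))-\eta_{i,i-1}|$ is at most
\[
3u\1_{\xi_i\ne\xi_{i-1}}+|\tilde a-a||Y_{i-1}|+|\eta_{i,i-1}|\1_{|\eta_{i,i-1}|>u}.
\]
The sum over all $i$ of the squares of these bounds has mean $\lesssim K^6\pi+\rho+e^{-K^4}=o(1/A)$. Also $\eta_{i,i-1}=\eps_i-a\eps_{i-1}$, so the sum of $\eta_{i,i-1}^2$ over a block is $1+a^2$ times the integral of $\sigma^2$ over the corresponding time interval, up to $O(\sqrt\Delta)$ in $L^2$. Since $A^2\sqrt\Delta\to0$ and $\sigma$ is uniformly continuous,
\begin{equation}\label{vol}
\max_{r\ge2}\ \sup_{t:\,\lceil nt\rceil\in B_r}|\widehat\omega_r-\sigma_t^{-2}|=\oP(1).
\end{equation}

\step2 The variables $\widehat\xi_j$. Sums in $m$ run over $L<m\le2L$. Let $\xi_j^*=L^{-1}\sum_mf(\xi_j-\xi_{j-m})$. It is centred because $f$ is odd, it is independent of $(\xi_{j+k})_{0<|k|\le L}$, and
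\begin{equation}\label{star}
|\xi_j^*|\le|\xi_j|+L^{-1}\sum_m|\xi_{j-m}|.
\end{equation}
With $\bar\zeta_j=L^{-1}\sum_m\zeta_{j-m}$ and $\xi_i'=|\xi_i|\wedge K^{-1}$, we also have
\begin{equation}\label{dec}
\xi_j^*=\zeta_j-\bar\zeta_j+e_j,\qquad\E\bar\zeta_j^2=\rho/L,\qquad|e_j|\le\xi_j'+L^{-1}\sum_m\xi'_{j-m}.
\end{equation}

The argument of $f$ in $\widehat\xi_j$ is $\xi_j-\xi_{j-m}+\tilde\eta_{jm}$, where $\tilde\eta_{jm}=\eta_{j,j-m}+(a-\tilde a)(X_{j-1}-X_{j-m-1})$. Bounding $\max_iZ_i^2$ by $\sum_iZ_i^2$ gives $|\tilde a-a|\max_i|X_i|=\OP(\sqrt\rho)$. With \eqref{eta}, the event $\Omega_n=\{\max_{j,m}|\tilde\eta_{jm}|\le1/(2K)\}$ has probability tending to one. On it,
\[
|\widehat\xi_j-\xi_j^*|\le L^{-1}\sum_m|\tilde\eta_{jm}|\chi_{jm},\qquad\chi_{jm}=\1_{|\xi_j|\vee|\xi_{j-m}|>1/(4K)}.
\]
Markov's inequality gives $\E\chi_{jm}\lesssim K\rho$. Separating the contributions of $\xi_j$ and $\xi_{j-m}$ to $X_i$, we get $\E[\chi_{jm}X_i^2]\lesssim K\rho$ for all $i$. Hence $\E[\chi_{jm}\tilde\eta_{jm}^2]\lesssim K^2\rho\Delta$, and for any random variable $U$,
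\begin{equation}\label{swap}
\E\big[\1_{\Omega_n}|\widehat\xi_j-\xi_j^*|\,|U|\big]\lesssim K\sqrt{\rho\Delta}\,\max_m\E[\chi_{jm}U^2]^{1/2}.
\end{equation}

\step3 The nonlinear part of $\Psi(a)$. Abbreviate $x=\xi_{j+k}-\xi_{j-l}$ and $\eta=\eta_{j+k,j-l}$. By \eqref{parts}, $G_j(a)=\sum_k\tilde w_k\eps_{j+k}+D_j+F_j$, with
\[
D_j=\sum_{k,l}g_{kl}\big(\psi(x+\eta)-\psi(\eta)\big),\qquad F_j=\sum_{k,l}g_{kl}\big(\psi(\eta)-\eta\big).
\]
Let $N_j$ be the number of nonzero $\xi_{j+k}$ with $0<|k|\le L$. By \eqref{eta} and \eqref{wts},
\[
|D_j|\lesssim uN_j,\qquad\E N_j^2\lesssim K^2\pi/\delta,\qquad\E_0F_j^2\lesssim\Delta e^{-K^3}.
\]
As $N_j$ is independent of $\chi_{jm}$, it follows that $\E[\chi_{jm}G_j(a)^2]\lesssim K\rho\Delta/\delta$. By \eqref{vol} and \eqref{swap}, replacing $\widehat\xi_j$ by $\xi_j^*$ changes $\Psi(a)$ by $\OP(K^{3/2}\sqrt\rho\,s_n)=\oP(s_n)$.

We now prove that
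\begin{equation}\label{neg}
\sum_{r\ge2}\Big|\sum_{j\in B_r^\circ}T_j\Big|=\oP(s_n)
\end{equation}
for $T_j=\xi_j^*(D_j+F_j)$. Cut each $B_r^\circ$ into consecutive stretches of $3L$ indices, the last possibly shorter. There are $O(n/L)$ stretches in all. For a stretch $\mathcal S$, \eqref{star} gives
\[
\sum_{j\in\mathcal S}|\xi_j^*|N_j\le2\sum_{i\ne i'}|\xi_i|\1_{\xi_{i'}\ne0},
\]
where $i,i'$ range over an interval of length $6L$. In the square of the last sum, each term involves two, three or four distinct indices. One of them contributes a factor $O(\rho)$ to the expectation, and each of the others a factor $O(\pi)$. Since $L\pi\lesssim K$,
\begin{equation}\label{stretch}
\E\Big(\sum_{j\in\mathcal S}|\xi_j^*|N_j\Big)^2\lesssim L\rho\sum_{p=1}^3(L\pi)^p\lesssim K^2L^2\rho\pi.
\end{equation}
Call a family $(T_j)$ {\it good} if its sums over the stretches have second moments $\lesssim u^2K^2L^2\rho\pi$, and are orthogonal for non-adjacent stretches of the same block. A good family satisfies \eqref{neg}, because the left side then has second moment
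\[
\lesssim A\,(n/L)\,u^2K^2L^2\rho\pi\lesssim K^{10}\pi s_n^2.
\]

Under Assumption \ref{A3}\,(II), condition on $\eps$. Then $\xi_j^*$ is centred and independent of $D_j+F_j$, and their product depends only on $\xi_{j-2L},\dots,\xi_{j+L}$. This gives the orthogonality. The moment bound follows from \eqref{stretch} for $D_j$, and from $L^2\rho\Delta e^{-K^3}\lesssim u^2L^2\rho\pi$ for $F_j$. So the family is good.

Under Assumption \ref{A3}\,(I), we have $K\asymp\log n$. By \eqref{eta}, all the $F_j$ vanish with probability tending to one. Since $\psi'$ is $u^{-1}$-Lipschitz,
\[
\big|\psi(x+\eta)-\psi(\eta)-\psi(x)-(\psi'(x)-1)\eta\big|\le u^{-1}\eta^2\1_{x\ne0}.
\]
The family $\xi_j^*\sum g_{kl}\psi(x)$ is good, by the previous argument with $\eps=0$. Given $\mathcal F_0$, the variable $\xi_j^*\sum g_{kl}(\psi'(x)-1)\eta$ is a linear form in $\eps_{j-L},\dots,\eps_{j+L}$, with conditional $L^2$ norm $\lesssim\sqrt{K\Delta}\,|\xi_j^*|N_j$. This family is therefore good too. The remainders have total $L^1$ norm
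\[
\lesssim n\rho\,\delta^{-1}\pi\,K\Delta/u=K^{-2}\lambda\sqrt\Delta\,s_n^2=o(s_n).
\]
This proves \eqref{neg} in both cases.

\step4 The linear part of $\Psi(a)$. Let $\tilde V_i=\sum_{j\in\mathcal J}\tilde w_{i-j}\xi_j^*$, which vanishes outside $\bigcup_{r\ge2}B_r$. By Step 3),
\[
\Psi(a)=\sum_{r\ge2}\widehat\omega_r\sum_{i\in B_r}\tilde V_i\eps_i+\oP(s_n).
\]
We bound $\E\|\tilde V-V\|_2^2$ with \eqref{dec}. Up to constants, the terms $\zeta$, $\bar\zeta$ and $e$ contribute respectively
\[
\rho\big(n\|\tilde w-w\|_2^2+(n-|\mathcal J|)\|w\|_2^2\big),\qquad\frac{n\rho}L\|\tilde w\|_1^2,\qquad n\big(\|\tilde w\|_2^2\,\E\xi_1'^2+\|\tilde w\|_1^2(\E\xi_1')^2\big).
\]
All three are $o(ns_n^2)$, by \eqref{wts}, $L\delta\to\infty$ and $\E\xi_1'\lesssim\rho/\sqrt K$. The weight $\widehat\omega_r$ is known at the start of block $B_r$. The difference between the double sum above and $\mathcal M_n$ is thus a stochastic integral, and its bracket is $\oP(s_n^2)$ by \eqref{vol}. This proves the first claim.

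\step5 The derivative. With $P=X_{j+k-1}-X_{j-l-1}$,
\[
-\Psi'(c)=\sum_{r\ge2}\widehat\omega_r\sum_{j\in B_r^\circ}\sum_{k,l}g_{kl}\,\widehat\xi_j\,P\,\psi'\big(x+\eta+(a-c)P\big).
\]
We may neglect errors $\oP(ns_n^2)$. By \eqref{wts} and \eqref{vol}, this allows an error $o(\rho)$ in $L^1$ in each product $\widehat\xi_jP\psi'(\cdot)$, uniformly in $(j,k,l)$. By \eqref{swap}, replacing $\widehat\xi_j$ by $\xi_j^*$ costs $O(K^{3/2}\rho\sqrt\Delta)=o(\rho)$.

Next we replace $\psi'$ by $1$. Let $i$ be one of the indices $j$, $j-m$ in \eqref{star}. Write $P=\vartheta\xi_i+P'$, where $\vartheta\in[-1,1]$ is the coefficient of $\xi_i$ in $Z_{j+k-1}-Z_{j-l-1}$. Then $\E[P'^2|\xi_i]\lesssim1$, and the event
\[
\mathcal B=\{x\ne0\}\cup\{|\eta|>u/2\}\cup\{|P'|>K^2/8\}
\]
satisfies $\PP(\mathcal B|\xi_i)\lesssim K^{-4}$. Outside $\mathcal B\cup\{|\xi_i|>K^2/8\}$, the factor $\psi'$ equals $1$ for all $|c-a|\le2K\sqrt\Delta$. By the conditional Cauchy--Schwarz inequality and Lemma \ref{mom},
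\[
\E\Big[|\xi_iP|\sup_c|\psi'(\cdot)-1|\Big]\lesssim\E\Big[(\xi_i^2+|\xi_i|)\big(K^{-2}+\1_{|\xi_i|>K^2/8}\big)\Big]=o(\rho).
\]
The contribution of $X^c$ to $P$ can also be dropped, at a cost $O(\rho\sqrt{L\Delta})$.

We are left with $\sum_r\widehat\omega_r\sum_j\xi_j^*U_j$, where $U_j=\sum_k\tilde d_kZ_{j+k-1}$ and $\E U_j^2\lesssim\rho/\delta^3$. By \eqref{dec}, we may replace $\xi_j^*$ by $\zeta_j$, since
\[
\E|\bar\zeta_jU_j|\lesssim s_n^2/\sqrt{L\delta},\qquad\E|e_jU_j|\lesssim\delta^{-1}\E[\xi_1'(1+|\xi_1|)]\lesssim s_n^2/\sqrt K.
\]
Now $U_j=c_n\zeta_j+U_j'$, where $U_j'$ is affine in $(\zeta_i)_{i\ne j}$ and $c_n=\sum_{k\ge1}\tilde d_ka^{k-1}\sim\|w\|_2^2$ by \eqref{alg}. For each block,
\[
\E\Big(\sum_{j\in B_r^\circ}\zeta_jU_j'\Big)^2\le2\rho\sum_{j\in B_r^\circ}\E U_j'^2\lesssim\frac{n\rho^2}{A\delta^3}.
\]
The $A$ blocks thus contribute $\OP(ns_n^2\sqrt{A/(n\delta)})=\oP(ns_n^2)$. What remains is $c_n\sum_r\widehat\omega_r\sum_{j\in B_r^\circ}\zeta_j^2$, which equals $n\mathcal Q_n+\oP(ns_n^2)$ by \eqref{Q} and \eqref{vol}. \qed

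\subsubsection*{Completion of the proof of Theorem \ref{main}}
By Proposition \ref{pilot} and \eqref{Ktight}, both $q-\sqrt{n\delta}$ and $K-\log(1/\rho)$ are $\OP(1)$. Up to an event of arbitrarily small probability, $(K,q)$ therefore equals one of a bounded number of deterministic sequences as in Proposition \ref{lin}. As $\mathcal M_n$ and $\mathcal Q_n$ do not depend on $(K,q)$, the conclusions of that proposition hold for the data-driven choice.

With probability tending to one, $\Psi$ is then strictly decreasing on $\{|c-\tilde a|\le K\sqrt\Delta\}$. Moreover $\tilde a-a=\OP(\sqrt\Delta)$ and $\Delta\mathcal M_n/\mathcal Q_n=\OP(\Delta/s_n)=\OP(\sqrt\Delta)$. So $\Psi$ has exactly one zero there, and
\[
\widehat a-a=\Delta\mathcal M_n/\mathcal Q_n+\oP(\Delta/s_n).
\]
By \eqref{C}, $\Delta/(as_n)\asymp b/(a\sqrt{\lambda\beta})=o(b\wedge1)$. Hence $\widehat a/a\to1$ and $\widehat\beta/\beta\to1$ in probability, and
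\begin{equation}\label{final}
\widehat I_n=\frac{a^2b^2}{\Delta^2}\,\mathcal Q_n(1+\oP(1)),\qquad\sqrt{\widehat I_n}\,\frac{\widehat\beta-\beta}\beta=-\frac{\mathcal M_n}{\sqrt{\mathcal Q_n}}+\oP(1).
\end{equation}
Part i) follows from Lemma \ref{oracle}, where we take for $F$ the Girsanov density that restores the drift. If $\Lambda\to\infty$, Lemma \ref{mom} and \eqref{Q} give $\mathcal Q_n\sim\rho\|w\|_2^2\int_0^1\sigma_t^{-2}dt$ in probability. Inserting the values of $\rho$ and $\|w\|_2^2$ gives ii). \qed

\subsection{Proof of Theorem \ref{lan}}
The $\eps_i$ are now independent Gaussian variables. Write $d_{\rm TV}$ for the total variation distance between laws. If the pair of vectors $(y,y')$ is independent of $\eps$, then
\begin{equation}\label{shift}
d_{\rm TV}(\eps+y,\eps+y')^2\le\E\|y-y'\|_2^2/(\underline\sigma^2\Delta).
\end{equation}
The ratio $r=\lambda/\beta$ does not depend on $\theta$. For an interval $J\subset\R$, let $\xi^J\in\R^n$ be defined as $\xi$, with ages in $J$ instead of $[0,b]$ and the same intensity $r\,ds\,\nu(dx)$. We first show that small moves of the endpoints of $J$ cannot be detected.

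\begin{lemma}\label{endpoint}
Let $J$ have length at least $b/2$. Let $J'$ be obtained by attaching an interval of length $\tau$ to $J$ at an endpoint $s_*\le b+1$, and put $a_*=e^{-s_*}$. Suppose that $\tau=o(b\wedge1)$ and $a_*\tau\lesssim\Delta/\sqrt r$. Then $d_{\rm TV}(\eps+H'\xi^J,\eps+H'\xi^{J'})\to0$ for all deterministic matrices $H'$ with $\|H'\|\le2$.
\end{lemma}

\begin{proof}
Fix $M\ge1$ and let $\ell=\min\{b/2,1/M\}$, so that $\tau\le\ell$ for large $n$. If $b\le2/M$, call every mark large. Otherwise call $x$ large if $a_*|x|>M\sqrt\Delta$, and small if not.

Let $D\subset J$ be the interval of length $\ell$ with endpoint $s_*$, and let $D'=D\cup(J'\setminus J)$. For the points with a large mark, contract the ages in $D'$ affinely onto $D$. Each age moves by at most $\tau$, so each coordinate of $\xi^{J'}$ changes by a variable with second moment $\lesssim r\ell a_*^2\tau^2\lesssim\ell\Delta^2$. By \eqref{shift}, this costs $O(M^{-1/2})$ in total variation.

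The large marks now have intensity $r(1+\tau/\ell)$ on $D$. By Pinsker's inequality for Poisson processes, the squared cost of resetting it to $r$ is at most
\[
nr\ell\,\nu(\text{large})\,(\tau/\ell)^2\lesssim\frac{\Delta\,\nu(\text{large})}{a_*^2\ell}.
\]
This is $O(1/\beta)$ if $b\le2/M$, and $O(1/M)$ otherwise, by Chebyshev's inequality.

It remains to remove the points with a small mark and an age in $J'\setminus J$. They exist only if $b>2/M$, and then $r=\pi/b\le M\pi\to0$. In each coordinate, first discard all of them but one chosen at random. The discarded sum has second moment $\lesssim(r\tau a_*)^2\lesssim r\Delta^2$, so this costs $O(\sqrt r)$ by \eqref{shift}. What is left is an i.i.d.\ vector $y$, independent of the other points, with $|y_i|\lesssim M\sqrt\Delta$ and $\E|y_i|\lesssim\sqrt r\Delta$.

Since $\|H'\|\le2$, the vector $\eps$ has the law of $\eps'+H'z$, where the $z_i$ are i.i.d.\ $\mathcal N(0,v)$, $v=\underline\sigma^2\Delta/4$, and $\eps'$ is an independent Gaussian vector. It is thus enough to compare $z+y$ with $z$. The $\chi^2$ divergence of one coordinate is
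\[
\E e^{y_1y_2/v}-1\le C_M(\E|y_1|)^2/\Delta\le C_M'r\Delta,
\]
so that of the vectors is at most $e^{C_M'r}-1\to0$. We let $n\to\infty$, and then $M\to\infty$.
\end{proof}

\step1 Let $b'=\beta_{n,\theta}\Delta$, $a'=e^{-b'}$, $t=a'-a$ and $\alpha=\log(1+\kappa t)$. By \eqref{C},
\[
|b'-b|\lesssim\frac\Delta{a\sqrt r}=o(b\wedge1),\qquad t=-\frac{\theta ab}{\sqrt{I_n}}(1+o(1)),\qquad|\alpha|\lesssim|t|\lesssim\frac\Delta{\sqrt r}.
\]
Under the parameter $\theta$, the vector $Y$ has the law of $\eps+H(a')\xi^{[0,b']}$. Apply Lemma \ref{endpoint} at each endpoint to replace $[0,b']$ by $[-\alpha,b-\alpha]$. As $\xi^{[-\alpha,b-\alpha]}$ has the law of $(1+\kappa t)\xi$, the law of $Y$ is at total variation distance $o(1)$ from that of
\[
Y^\theta=\eps+(1+\kappa t)H(a')\xi.
\]
The same holds conditionally on the presence of a jump. This is clear if $\lambda\to\infty$. If $\lambda$ is bounded, the expected number of points added or removed is $nr\,o(b)=o(1)$. The general case follows by passing to subsequences.

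\step2 Suppose that $\xi$ is observed along with $Y^\theta$. Its law does not depend on $\theta$, and given $\xi$ the model is a Gaussian shift. For $\theta\ne0$, write $(1+\kappa t)h(a')-h(a)=t\,w^t$. Then $\sum_kw_k^t=0$, and $\|w^t-w\|_*\to0$ by Taylor's formula, since $t=o(\delta)$. Splitting $\xi$ into $\zeta$ and its mean, we get
\[
\E\|t^{-1}(Y^\theta-Y^0)-V\|_2^2\lesssim n\rho\|w^t-w\|_2^2+\rho^2/\delta^3=o(ns_n^2).
\]
In particular $\E\|Y^\theta-Y^0\|_2^2\lesssim t^2ns_n^2\lesssim\Delta$. The shift is bounded in probability in units of the noise, so the laws of $(\xi,Y^\theta)$ and $(\xi,Y^0)$ are mutually contiguous. With Step 1), this proves i). Their likelihood ratio $\mathcal L_n$ satisfies
\[
\log\mathcal L_n=\frac t\Delta\mathcal M_n-\frac{t^2}{2\Delta^2}\mathcal Q_n+\oP(1).
\]

\step3 Let $\Lambda\to\infty$ and $\mathcal T_n=\sqrt{I_n}(\widehat\beta-\beta)/\beta$. By \eqref{final} and Theorem \ref{main}\,ii), $(t/\Delta)\sqrt{\mathcal Q_n}\to-\theta$ and $\mathcal L_n=e^{\theta\mathcal T_n-\theta^2/2}+\oP(1)$. The leading term depends on the observations alone, so forgetting $\xi$ loses nothing, as in Le Cam and Yang \cite{LY}. Indeed, $(\mathcal L_n)$ is uniformly integrable by contiguity, so
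\[
\lim_{M\to\infty}\limsup_n\E\big|\mathcal L_n-M\wedge e^{\theta\mathcal T_n-\theta^2/2}\big|=0.
\]
This remains true with $\mathcal L_n$ replaced by $\E[\mathcal L_n|Y]$, which is the likelihood ratio between the laws of $Y^\theta$ and $Y^0$. By Step 1), that ratio differs from $dP_{n,\theta}/dP_{n,0}$ by $\oP(1)$, and ii) follows. \qed

\subsection{Proof of Theorem \ref{imposs}}\label{twopoint}
Couple the two models through $\xi^{[0,2b]}=\xi^{[0,b]}+\xi^{[b,2b]}$, and let $y=H(a^2)\xi^{[0,2b]}-H(a)\xi^{[0,b]}$. It suffices to find, along a subsequence, an event determined by the Poisson points, with probability bounded below, on which both models have a jump and $\|y\|_2^2\lesssim\Delta$. Given the points, the two Gaussian laws of $Y$ then have a total variation distance bounded away from one. The sum of the two error probabilities of any test is thus bounded below, whereas a consistent estimator would give a consistent test.

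Take a subsequence along which $\mathcal C_n$ is bounded, and $b$ is bounded or tends to infinity. In the first case $\lambda\asymp\beta\asymp1$, and $\|h(a^2)-h(a)\|_2^2\lesssim\delta\lesssim\Delta$. We use the event that there is exactly one point in all, with age in $[0,b]$ and mark in a fixed compact set of positive $\nu$-measure.

In the second case $\lambda\to\infty$, so both models have a jump with probability tending to one. Moreover $\|h(a^2)-h(a)\|_1\lesssim a$, and $\xi^{[b,2b]}$ has the law of $a\xi^{[0,b]}$. Hence $\E\|y\|_2^2\lesssim a^2\Lambda\asymp\mathcal C_n\Delta$, and Markov's inequality provides the event. \qed

\subsection{Proof of Proposition \ref{corner}}
Passing to a subsequence, assume that $a\to a_0\in(0,1)$ and $\pi\to\pi_0\in(0,\infty)$. The law of $\xi_1$ converges in total variation, its only atom is $0$, and the variables $\xi_1^2$ are uniformly integrable. The proof of \eqref{Gamma} applies, since $\Delta\lesssim\rho\asymp\delta\asymp1$, and gives $\check a-a=\OP(n^{-1/2})$. Put
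\[
\phi_n(t)=\frac1n\Phi\Big(a+\frac t{\sqrt n}\Big)=\frac1n\sum_iY_{i-2}\tanh\big(\sqrt n(\xi_i-\xi_{i-1}+\eps_i-a\eps_{i-1})-tY_{i-1}\big).
\]

\step1 We have $\phi_n(0)=\OP(n^{-1/2})$. To see this, let $\Theta_i$ be the $i$th hyperbolic tangent at $t=0$, and let $\bar\Theta_i=\E[\Theta_i|\eps]$. First, $\sum_i|\eps_{i-2}\Theta_i|=\OP(\sqrt n)$. Given $\eps$, the variables $(H\xi)_{i-2}(\Theta_i-\bar\Theta_i)$ are orthogonal at lags two or more, so their sum is $\OP(\sqrt n)$. Finally $\sum_i(H\xi)_{i-2}\bar\Theta_i$ has conditional mean $O(\|\mathsf m\|_1)=O(1)$ and conditional variance $O(n)$.

\step2 Fix $t$. Up to $\oP(1)$, the hyperbolic tangents with $\xi_i\ne\xi_{i-1}$ may be replaced by $\mathrm{sgn}(\xi_i-\xi_{i-1})$. These signs are centred, so they contribute $\oP(1)$ by the same orthogonality. For the other indices, $\xi_i=\xi_{i-1}=0$ and $Y_{i-1}=\eps_{i-1}-\delta Z_{i-2}$. Thus
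\[
\phi_n(t)=\frac1n\sum_i\1_{\xi_i=\xi_{i-1}=0}\,(Z_{i-2}-Z_{i-3})\tanh\big(\sqrt n(\eps_i-a\eps_{i-1})+t\delta Z_{i-2}\big)+\oP(1).
\]
With an arbitrarily small error in $L^1$, replace $\sigma$ by an adapted step process and $Z$ by a finite moving average of the $\xi_i$. Within one step, given the volatility on that step, the summands are stationary, finitely dependent and uniformly integrable. The law of large numbers gives, in probability,
\[
\phi_n(t)\to\phi(t)=e^{-2\pi_0}\,\bar\E\big[(\bar Z_1-\bar Z_0)\,F\big(t(1-a_0)\bar Z_1\big)\big],\qquad F(y)=\int_0^1\bar\E\tanh\Big(\sigma_s\sqrt{1+a_0^2}\,\mathcal N+y\Big)ds.
\]
Here $\bar Z$ is the limiting stationary autoregression, $\mathcal N$ is standard Gaussian, and $\bar\E$ integrates over these only. The same argument gives $\phi_n'(t)\to\phi'(t)$. Both convergences are locally uniform, because the $Y_i^2$ are uniformly integrable and
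\[
|\phi_n'(t)-\phi_n'(t')|\le\frac1n\sum_i|Y_{i-2}Y_{i-1}|\,\big(1\wedge|t-t'||Y_{i-1}|\big).
\]

\step3 The function $F$ is odd with $F'>0$. So $\phi$ is odd and $\phi'(0)=e^{-2\pi_0}(1-a_0)^2F'(0)\mathrm{Var}(\bar Z_0)>0$. For $t>0$, a primitive $\mathcal G$ of $z\mapsto F(t(1-a_0)z)$ is strictly convex. Therefore
\[
e^{2\pi_0}\phi(t)>\bar\E[\mathcal G(\bar Z_1)-\mathcal G(\bar Z_0)]=0.
\]
For each $M$, the function $\phi_n$ thus has exactly one zero in $[-M,M]$ with probability tending to one. By Step 1), this zero is $\OP(n^{-1/2})$. As $\sqrt n(\check a-a)=\OP(1)$, it is the one selected by $\bar a$. Hence $\bar a-a=\OP(1/n)$, which proves the upper bound.

For the lower bound, let $b'=(1+1/n)b$. The expected total number of points with age in $[b,b']$ is $\lambda/n$, so there is none with probability bounded below. Independently of this event, $\E\|(H(e^{-b'})-H(a))\xi\|_2^2\lesssim n^{-2}\Lambda\lesssim\Delta$. The argument of Section \ref{twopoint} concludes. \qed

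\end{document}
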